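\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bsq}{\quad\rule{.8ex}{.9ex}}

\begin{document}
\begin{center}
{\Large\bf Similar Sublattices from Reflections}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

An elementary proof is given of the Conway--Rains--Sloane criterion for a
lattice to contain a similar sublattice of prescribed index. It uses no Hasse
invariants, no Hasse--Minkowski theorem and no structure theory of maximal
lattices. The main step is a descent by reflections that is the same at every
prime, including 2.

\section{Introduction}

Let $\Lambda\subset\RR^n$ be a {\em rational} lattice, one whose inner products
lie in $\QQ$. A linear map that multiplies all inner products by $c$ is a
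{\em similarity of norm $c$}, and it is a {\em multiplier} for $\Lambda$ if it
carries $\Lambda$ into itself. The image is then a similar sublattice of index
$c^{n/2}$, so the rational number $c$ is a positive integer. For odd $n$ only
the squares occur, and the interesting case is $n=2k$.

Conway, Rains and Sloane \cite{CRS}, motivated by lattice constructions and
vector quantizers, asked which norms occur. Their main theorem
(Theorem~\ref{th1} below) gives a necessary condition in terms of the Hilbert
symbol, and shows that it is sufficient for a maximal lattice that is alone in
its genus. Their proof is brief because it quotes three substantial pieces of
theory:
\begin{itemize}
\item[(i)] the Hasse invariant and its behavior under scaling;
\item[(ii)] the classification of rational quadratic forms, which combines the
$p$-adic classification with the Hasse--Minkowski theorem;
\item[(iii)] the theorem that the maximal lattices in a rational space form one
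genus \cite[102:3]{OM}.
\end{itemize}
The usual proof of (ii) involves quadratic reciprocity and Dirichlet's theorem
on primes \cite{Serre}. Item (iii) rests on a local theorem of Eichler, usually
proved by splitting off hyperbolic planes and using completeness to treat the
anisotropic part (\cite[\S91]{OM}, \cite[\S5.4]{SP}).

The proof in Section 2 uses none of these. Item (i) is replaced by deleting
entries from a diagonal form. Item (ii) is not needed, because the sublattice
can be assembled directly from $p$-adic multipliers. Item (iii) is replaced by
the observation that if a $p$-adic similarity fails to be a multiplier for a
maximal lattice, one explicit reflection brings it closer. Section 3 records
two by-products.

For the enumeration of similar sublattices see \cite{BSZ} and the survey
\cite{BZ}. I know of no proof of Theorem~\ref{th1} other than the one in
\cite{CRS}, but the ingredients below have antecedents. The statement of Step 1
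is classical. Norms of similarities over fields were studied by Dieudonn\'e
\cite{D} and Ono \cite{Ono}, and their proofs were simplified by Cortella
\cite{Cor}. Removing a plane by means of Witt's theorem is a standard device in
that subject, and quaternion multiplication is used in \cite[Theorem 3]{CRS}.
Step 3 is the usual construction of a lattice from its completions.

The closest relative of Step 2 is the descent of Aubry, Davenport and Cassels
(see \cite[Chap.~IV, Appendix]{Serre}), which moves a single vector into a
lattice by reflections, and from which the idea is taken. Clark
\cite[\S4]{Clark} uses Eichler's structure theory to show that this descent
applies to maximal $p$-adic lattices. Here the reflection is chosen so as to
move a whole lattice, and only the definition of maximality is used. I have not
seen this form of the argument elsewhere.

\section{The existence of multipliers of given norm}

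For rational $r>0$, the lattice $\Lambda$ is {\em $(r)$-maximal} if
$v\cdot v\in r\ZZ$ for all $v\in\Lambda$, and no lattice properly containing
$\Lambda$ has this property. Two lattices in $\RR^n$ are in the same
{\em genus} if their Gram matrices are equivalent over $\ZZ_p$ for every prime
$p$.\footnote{This is the definition of \cite[Chap.~15]{SPLAG}, equivalence
over $\RR$ being automatic here. In \cite{OM} the two lattices are also
required to lie in one rational space. The Hasse--Minkowski theorem shows that
the conventions agree, but we work only with the first.} We call $\Lambda$
{\em unigeneric} if every lattice in its genus is isometric to it. Write
$\Lambda_p=\Lambda\otimes\ZZ_p$ and $V_p=\Lambda\otimes\QQ_p$.

For $c,d\in\QQ_p^\times$ the Hilbert symbol $(c,d)_p$ is $1$ if $c=s^2-dt^2$ is
soluble in $\QQ_p$, and $-1$ if not. We use three elementary facts.
\begin{itemize}
\item The symbol $(c,d)_p$ is multiplicative in $d$, and is $1$ when $p$ is odd
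and $c,d$ are units \cite[Chap.~III, \S1]{Serre}.
\item (Witt) For nondegenerate quadratic spaces over a field of characteristic
not 2, $U\perp W\cong U\perp W'$ implies $W\cong W'$
\cite[Chap.~IV, \S1]{Serre}.
\item (Lagrange) Every positive integer is a sum of four squares
\cite[Theorem 369]{HW}.
\end{itemize}

\begin{theorem}[Conway, Rains and Sloane]\label{th1}
Let $\Lambda$ be a rational lattice of dimension $2k$, and $c$ a positive
integer. If $\Lambda$ has a multiplier of norm $c$, then
\begin{equation}\label{E1}
(c,(-1)^k\det\Lambda)_p=1
\end{equation}
for every prime $p$ dividing $2c\det\Lambda$. The converse holds whenever
$\Lambda$ is unigeneric and $(r)$-maximal for some $r$.
\end{theorem}

If $\det\Lambda$ is a fraction, the primes meant are those dividing $2c$ or the
numerator or denominator of $\det\Lambda$. At any other prime (\ref{E1}) is
automatic, so we may regard it as a condition on all primes.

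\paragraph{Proof.}
{\em Step 1. The space $V_p$ has a similarity of norm $c$ if and only if
{\rm(\ref{E1})} holds at $p$.}

Put $\chi(a)=(c,a)_p$. Call a nondegenerate quadratic space $W$ over $\QQ_p$
{\em good} if it has a similarity of norm $c$, that is, if $W\cong W^c$, where
$W^c$ is $W$ with its form multiplied by $c$. Let $\la a_1,\ldots,a_m\ra$
denote the space with an orthogonal basis of norms $a_1,\ldots,a_m$.
\begin{itemize}
\item[(a)] {\em If $U$ is good, then $U\perp W$ is good if and only if $W$ is.}
Since $(U\perp W)^c\cong U\perp W^c$, this is Witt's theorem.

\item[(b)] {\em The plane $\la a,b\ra$ is good if and only if $\chi(-ab)=1$.}
The condition says that $ca=as^2+bt^2$ is soluble. Given a similarity, the
image $(s,t)$ of the first basis vector is a solution. Given a solution, the
vectors $(s,t)$ and $(-bt/a,s)$ are orthogonal and have norms $ca$ and $cb$.

\item[(c)] {\em If $\chi(a_1)=\cdots=\chi(a_4)$, then
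$W=\la a_1,\ldots,a_4\ra$ is good.}
Multiplication by a quaternion of norm $c$ shows that
$U=\la-a_1,-a_1,-a_1,-a_1\ra$ is good. Also $U\perp W$ is the sum of the four
planes $\la-a_1,a_i\ra$, which are good by (b). Now apply (a).
\end{itemize}

Since $V_p$ has an orthogonal basis, we must show that
$\la a_1,\ldots,a_{2k}\ra$ is good exactly when
$\chi((-1)^ka_1\cdots a_{2k})=1$. This is trivial for $k=0$ and is (b) for
$k=1$. Let $k\ge2$. If $\chi(-a_ia_j)=1$ for some $i\ne j$, delete $a_i$ and
$a_j$. If not, then $\chi(-a_ia_l)=-1=\chi(-a_ja_l)$ for all distinct $i,j,l$,
so the $\chi(a_i)$ are all equal, and we delete $a_1,\ldots,a_4$. In both cases
the deleted summand is good and contributes a factor $1$ to the symbol. So (a)
and induction complete Step 1.

A multiplier for $\Lambda$ extends to a similarity of each $V_p$, so the
necessity of (\ref{E1}) follows. From now on suppose that (\ref{E1}) holds for
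all $p$ and that $\Lambda$ is $(r)$-maximal.

\medskip\noindent
{\em Step 2. For each $p$, some similarity $\sigma_p$ of norm $c$ carries
$L=\Lambda_p$ into itself.}

Put $Q(v)=v\cdot v/r$ and $B(u,v)=Q(u+v)-Q(u)-Q(v)$. These take values in $\ZZ$
on $\Lambda$, and hence in $\ZZ_p$ on $L$. For $z\in V_p$, maximality gives
\begin{equation}\label{E2}
Q(z)\in\ZZ_p\ \text{ and }\ B(L,z)\subseteq\ZZ_p
\quad\Longrightarrow\quad z\in L .
\end{equation}
Indeed, neither side changes when a vector of $L$ is added to $z$, so we may
assume $z\in\ZZ[1/p]\Lambda$. The values of $Q$ on the lattice $\Lambda+\ZZ z$
then lie in $\ZZ[1/p]\cap\ZZ_p=\ZZ$, which forces $z\in\Lambda$.

By Step 1, $V_p$ has similarities of norm $c$. Choose one, $\sigma_p$, for
which $M=\sigma_pL$ makes the finite index $[M:M\cap L]$ least. Since $c$ is an
integer, $Q$ and $B$ take values in $\ZZ_p$ on $M$ too.

Suppose $M\not\subseteq L$, and choose $x\in L$, $y\in M$ with $|B(x,y)|_p$ as
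large as possible. This maximum exceeds 1, since otherwise (\ref{E2}) would
give $M\subseteq L$. In particular $y\notin L$. Put $w=x-y$. From
$Q(w)=Q(x)+Q(y)-B(x,y)$ we obtain
$$|Q(w)|_p=|B(x,y)|_p>1 .$$
Hence $z=w/Q(w)$ satisfies
$$Q(z)=\frac1{Q(w)}\in\ZZ_p,\qquad
B(u,z)=\frac{B(u,x)-B(u,y)}{Q(w)}\in\ZZ_p\quad(u\in L),$$
and $z\in L$ by (\ref{E2}). The reflection in $w$ is the isometry
$$\tau v=v-B(v,w)\,z .$$
If $v\in M\cap L$, then $B(v,w)=B(v,x)-B(v,y)\in\ZZ_p$, so $\tau v\in L$.
Moreover $x=y+w$ gives $B(y,w)=Q(x)-Q(y)-Q(w)$, so
$$\tau y=x+\bigl(Q(y)-Q(x)\bigr)z\in L .$$
Thus $M\cap\tau^{-1}L$ is strictly larger than $M\cap L$, and
$$[\tau M:\tau M\cap L]=[M:M\cap\tau^{-1}L]<[M:M\cap L].$$
The similarity $\tau\sigma_p$ therefore contradicts the choice of $\sigma_p$.
So $M\subseteq L$.

\medskip\noindent
{\em Step 3. If $\Lambda$ is also unigeneric, it has a multiplier of norm $c$.}

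Let $N=c^k$. Since $\det\sigma_p=\pm N$, we have
$N\Lambda_p\subseteq\sigma_p\Lambda_p\subseteq\Lambda_p$ for every $p$. By the
Chinese remainder theorem,
$$\Lambda/N\Lambda=\bigoplus_{p\mid N}\Lambda_p/N\Lambda_p .$$
Let $\Lambda'\subseteq\Lambda$ be the inverse image of
$\bigoplus_{p\mid N}\sigma_p\Lambda_p/N\Lambda_p$. Then
$\Lambda'_p=\sigma_p\Lambda_p$ for every $p$, both sides being $\Lambda_p$ when
$p\nmid N$. So $c^{-1/2}\Lambda'$ is in the genus of $\Lambda$, and hence
equals $\phi\Lambda$ for an isometry $\phi$ of $\RR^n$. The map
$\sqrt c\,\phi$ is the required multiplier.\bsq

\medskip
As an example of Step 2, take $\Lambda=\ZZ^2$, $r=1$, $c=2$ and $p=5$, and let
$M$ have the basis $y=\frac15(7,1)$, $y'=\frac15(-1,7)$. With $x=(1,0)$ we find
$w=-\frac15(2,1)$, $Q(w)=\frac15$ and $z=-(2,1)$. Then $\tau y=(-1,-1)$ and
$\tau y'=(-1,1)$, so one reflection produces the checkerboard sublattice.

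\section{The existence of embeddings in maximal lattices}

Unigenericity was used only in the last two sentences of the proof. Without it
we obtain the following.

\begin{theorem}\label{th2}
An $(r)$-maximal lattice $\Lambda$ of dimension $2k$ has a sublattice in the
genus of $\sqrt c\,\Lambda$, where $c$ is a positive integer, if and only if
{\rm(\ref{E1})} holds for all $p$.
\end{theorem}

\paragraph{Proof.}
If (\ref{E1}) holds, take the lattice $\Lambda'$ constructed in Step 3.
Conversely, such a sublattice gives $V_p\cong V_p^c$ for all $p$, and Step 1
applies.\bsq

\medskip
The descent also proves Eichler's local theorem, with no assumption of
completeness.

\begin{theorem}\label{th3}
Let $R$ be a discrete valuation ring, and let $L$, $M$ be full $R$-lattices in
a nondegenerate quadratic space $(V,Q)$ over its fraction field. Suppose that
$Q(M)\subseteq R$ and that $L$ is maximal subject to $Q(L)\subseteq R$. Then a
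product of at most $\ell$ reflections carries $M$ into $L$, where $\ell$ is the
length of $M/(M\cap L)$. In particular, any two such maximal lattices in $V$
are isometric.
\end{theorem}

\paragraph{Proof.}
Maximality, applied to $L+Rz$, gives (\ref{E2}) with $R$ in place of $\ZZ_p$.
The construction of $\tau$ in Step 2 used only (\ref{E2}) and the integrality
of $Q$ on $L$ and $M$. So whenever $M\not\subseteq L$, replacing $M$ by
$\tau M$ lowers $\ell$. If $M$ is maximal then so is its final image, which
must therefore be $L$.\bsq

\paragraph{Remarks.}
The proof of Theorem~\ref{th1} does not exhibit the final isometry $\phi$. In
the example the reflection happened to give a multiplier over $\ZZ$, but in
general a rational reflection that helps at one prime may introduce
denominators at another. For which unigeneric lattices can the whole descent be
carried out over $\ZZ$?

\end{document}
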